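\documentclass[11pt,reqno]{amsart}

\numberwithin{equation}{section}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathop{\mathbb{E}}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\hphi}{\hat\varphi}
\newcommand{\hG}{\hat G}

\begin{document}

\title[M\"obius disjointness for analytic skew products]{A short proof of M\"obius disjointness for analytic skew products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wang's theorem that every analytic skew product on $\bT^2$ over a circle rotation is disjoint from the M\"obius function. Its main step is a single truncation of the Fourier series of the cocycle.
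\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}

A number $\alpha\in\bR$ and a continuous self-map $h$ of $\bT^1=\bR/\bZ$ determine a skew product on $\bT^2$,
\begin{equation}\label{DynaEq}T(x,y)=(x+\alpha,\,y+h(x)).\end{equation}
Writing $\mu$ for the M\"obius function, we give a new proof of the following result of Z.~Wang.

\begin{theorem}[\cite{W17}]\label{Main}
If $h:\bT^1\to\bT^1$ is analytic, then for every $(x_0,y_0)\in\bT^2$ and every $f\in C^0(\bT^2)$,
\begin{equation}\label{MainEq}\lim_{N\to\infty}\frac1N\sum_{n\leq N}\mu(n)f(T^n(x_0,y_0))=0.\end{equation}
\end{theorem}

Both the rotation number $\alpha$ and the degree of $h$ are arbitrary. The theorem is a case of Sarnak's conjecture.

\begin{conjecture}[\cite{S09}]
For a continuous map $T$ of zero topological entropy on a compact metric space $X$, one has $\sum_{n\leq N}\mu(n)f(T^nx)=o(N)$ whenever $f\in C^0(X)$ and $x\in X$.
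\end{conjecture}

For circle rotations this follows from Davenport's theorem \cite{D37} that
\begin{equation}\label{DavenportEq}\sum_{n\leq N}\mu(n)e^{2\pi in\theta}=o(N)\quad\text{for every }\theta\in\bR.\end{equation}
The maps \eqref{DynaEq} are harder, because their ergodic averages can diverge even when $h$ is analytic \cite{F61}. Ku\l{}aga-Przymus and Lema\'nczyk \cite{KL15} settled the cases of rational $\alpha$, of Lipschitz $h$ with non-zero degree, and of $C^{1+\epsilon}$ maps $h$ with generic $\alpha$. Liu and Sarnak \cite{LS15} allowed every $\alpha$, for analytic $h$ with a lower bound on its Fourier coefficients.

Wang removed that lower bound. His proof (we refer to the arXiv version of September 2015) applies Furstenberg's dichotomy to a family of auxiliary skew products and discards the non-resonant frequencies of $h$. It then extracts Diophantine information on the mean of $h$ from a measurable coboundary, and deduces that orbits are almost periodic. Finally it expands periodic sequences in Dirichlet characters and appeals to the short interval estimates of Matom\"aki, Radziwi\l\l{} and Tao \cite{MRT15}.

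Later proofs reach lower regularity by way of general criteria. Huang, Wang and Ye \cite{HWY19} treated $C^\infty$ maps through measure complexity, and they report an earlier proof of that case by Tao. Kanigowski, Lema\'nczyk and Radziwi\l\l{} \cite{KLR21} proved a criterion based on polynomial rates of rigidity, for which they extended the Matom\"aki--Radziwi\l\l{} theorem to arithmetic progressions. De Faveri \cite{dF22} verified their criterion for $C^{1+\epsilon}$ maps of degree zero. The degree zero case can also be deduced from rigidity and the two-point correlation theorem of the recent preprint \cite{O26}, whose long proof has Proposition \ref{MRT} below among its inputs.

Our argument needs none of these criteria. It uses no invariant measures, rigidity, resonant frequencies or Dirichlet characters, and no information on the mean of $h$. In the main case, $\alpha$ is irrational and $h$ has degree zero. We take a denominator $q$ of a good rational approximation to $\alpha$ and cut the Fourier series of $h$ at $q/2$. The tail is invisible on intervals of some length $H$ with $\log H\asymp q$. The head is a constant plus the coboundary of a function $g$ with $g'=O(q)$. The key observation is that the Fourier coefficients of $e^{2\pi ig}$ then have $\ell^1$-norm only $O(q^{1/2})$. So on each interval of length $H$, the sequence to be tested against $\mu$ is essentially a combination of fixed linear phases with total weight $O(q^{1/2})$. By \cite{MRT15}, the average correlation of $\mu$ with each phase is $O(q^{-1}\log q)$. The product of the two bounds tends to zero.

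Besides \eqref{DavenportEq}, we quote two results about $\mu$, and they come from the same papers as the two main tools of \cite{W17}. One is the K\'atai--Bourgain--Sarnak--Ziegler criterion, needed here only in non-zero degree. The other is the estimate for linear phases in \cite[Theorem 1.7]{MRT15}. Wang uses instead the untwisted estimate \cite[Theorem A.1]{MRT15}, on which that theorem is built.

Several ideas are borrowed. Solving the cohomological equation on part of the spectrum is a step in \cite{LS15,W17}, and playing exponentially long intervals against the logarithmic saving of \cite{MRT15} is Wang's idea. Expansion into linear phases on short intervals is familiar from systems with discrete spectrum \cite{HWZ19}. The $\ell^1$ bound is an instance of Carlson's inequality \cite{C34}. Section \ref{DegreeSec} reproves cases known from \cite{KL15}, by an integration by parts that is classical for cocycles of non-zero degree \cite{GLL91,ILR93}. What is new, to our knowledge, is the truncation and $\ell^1$ bound of Section \ref{CoboundarySec} and their use in Section \ref{ShortSec}.

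\medskip
\noindent{\bf Notations.} We put $e(\theta)=e^{2\pi i\theta}$ and $\|\theta\|=\mathrm{dist}(\theta,\bZ)$, so that $|e(\theta)-1|\geq4\|\theta\|$. The symbol $\bE_{n\leq N}$ stands for $\frac1N\sum_{n=1}^N$. Integrals without limits are over $\bT^1$. The derivative of a $C^1$ map $\bT^1\to\bT^1$ is regarded as a real function on $\bT^1$; its integral is the degree of the map. Implied constants may depend on the map $\varphi$ and the number $\tau$ introduced below, and on nothing else.

\section{Reduction to degree zero}\label{DegreeSec}

For a map $\varphi$ from $\bT^1$ to $\bT^1$ or $\bR$, write $\varphi_n(x)=\sum_{l=0}^{n-1}\varphi(x+l\alpha)$. These sums satisfy
\begin{equation}\label{CocycleEq}\varphi_{n+r}(x)=\varphi_n(x)+\varphi_r(x+n\alpha).\end{equation}

Since the characters span a dense subspace of $C^0(\bT^2)$, we may take $f(x,y)=e(\xi_1x+\xi_2y)$ in \eqref{MainEq}, with $\xi_1,\xi_2\in\bZ$. The map $\varphi(x)=\xi_1\alpha+\xi_2h(x_0+x)$ is analytic, and $f(T^n(x_0,y_0))=f(x_0,y_0)e(\varphi_n(0))$. Theorem \ref{Main} therefore follows once we show, for every analytic $\varphi:\bT^1\to\bT^1$, that
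\begin{equation}\label{GoalEq}\lim_{N\to\infty}\bE_{n\leq N}\mu(n)F(n)=0,\quad\text{where }F(n)=e(\varphi_n(0)).\end{equation}
Note that by \eqref{CocycleEq},
\begin{equation}\label{ShiftEq}F(n+r)=F(n)\,e(\varphi_r(n\alpha)).\end{equation}

This section disposes of the two easy cases.

\begin{lemma}\label{Reduction}If $\alpha$ is rational, or if $\varphi$ has non-zero degree, then \eqref{GoalEq} holds.\end{lemma}

The tool for the second case is the following criterion.

\begin{proposition}[\cite{K86,BSZ13}]\label{KBSZ}
Let $F:\bN\to\bC$ be bounded. If $\bE_{n\leq N}F(p_1n)\overline{F(p_2n)}\to0$ for all primes $p_1\neq p_2$, then $\bE_{n\leq N}\mu(n)F(n)\to0$.
\end{proposition}

\begin{proof}[Proof of Lemma \ref{Reduction}]
Suppose $\alpha$ is rational with denominator $q$, and choose $\beta\in\bR$ with $e(q\beta)=e(\varphi_q(0))$. As $\varphi_q(x+\alpha)=\varphi_q(x)$, equation \eqref{ShiftEq} shows that $F(n)e(-n\beta)$ has period $q$. So $F$ is a linear combination of the sequences $e(n(\beta+j/q))$, $0\leq j<q$, and \eqref{DavenportEq} applies.

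Now suppose $\alpha$ is irrational and $\varphi$ has degree $d\neq0$. Given primes $p_1\neq p_2$, the map
$$\psi(x)=\varphi_{p_1}(p_1x)-\varphi_{p_2}(p_2x)$$
has degree $D=(p_1^2-p_2^2)d\neq0$. Since $\sum_{l=0}^{n-1}\varphi_p(pl\alpha)=\varphi_{pn}(0)$, the sequence $u(n)=F(p_1n)\overline{F(p_2n)}$ equals $e(\psi_n(0))$. By \eqref{CocycleEq} for $\psi$ and the equidistribution of $n\alpha$, for each $r\geq0$,
$$\gamma_r:=\lim_{N\to\infty}\bE_{n\leq N}u(n+r)\overline{u(n)}=\lim_{N\to\infty}\bE_{n\leq N}e(\psi_r(n\alpha))=\int e(\psi_r).$$
Equidistribution also gives $\frac1r\psi_r'(x)=\frac1r\sum_{l=0}^{r-1}\psi'(x+l\alpha)\to D$ uniformly in $x$. Moreover $\int\psi_r'\,e(\psi_r)=0$, because the integrand is the derivative of a function on $\bT^1$. Hence
$$D\gamma_r=\int\Big(D-\frac{\psi_r'}r\Big)e(\psi_r)\longrightarrow0\quad\text{as }r\to\infty.$$
We finish with van der Corput's argument. For every $R$, shifting $n$ and using the Cauchy--Schwarz inequality yields
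$$\limsup_{N\to\infty}\Big|\bE_{n\leq N}u(n)\Big|^2\leq\limsup_{N\to\infty}\bE_{n\leq N}\Big|\bE_{r\leq R}u(n+r)\Big|^2\leq\bE_{r\leq R}\bE_{s\leq R}\big|\gamma_{|r-s|}\big|.$$
The right hand side tends to $0$ as $R\to\infty$, so Proposition \ref{KBSZ} gives \eqref{GoalEq}.
\end{proof}

\section{Approximation by a coboundary}\label{CoboundarySec}

In the remaining case $\alpha$ is irrational and $\varphi$ has degree zero. We lift $\varphi$ to an analytic function $\varphi:\bT^1\to\bR$, put $\beta=\hphi(0)$, and fix $\tau>0$ with
\begin{equation}\label{AnaEq}|\hphi(m)|\ll e^{-\tau|m|}.\end{equation}

\begin{lemma}\label{Coboundary}
For infinitely many $q\in\bN$ there is a real trigonometric polynomial $g$ such that, uniformly in $x$,
\begin{equation}\label{ApproxEq}\varphi(x)=\beta+g(x+\alpha)-g(x)+O(e^{-\tau q/2}),\end{equation}
and such that the function $G(x)=e(g(x))$ satisfies
\begin{equation}\label{WienerEq}\sum_{j\in\bZ}|\hG(j)|\ll q^{1/2}.\end{equation}
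\end{lemma}

\begin{proof}
By Dirichlet's approximation theorem, infinitely many $q$ admit a coprime integer $a$ with $|\alpha-a/q|<q^{-2}$. For such a $q$ and $0<|m|\leq q/2$, we have $q\nmid ma$, and so
$$\|m\alpha\|\geq\frac1q-\frac{|m|}{q^2}\geq\frac1{2q}.$$
Define
$$g(x)=\sum_{0<|m|\leq q/2}\frac{\hphi(m)}{e(m\alpha)-1}\,e(mx),$$
which is real because the terms $m$ and $-m$ are conjugate. Then $\beta+g(x+\alpha)-g(x)$ is the part of the Fourier series of $\varphi$ with $|m|\leq q/2$, so \eqref{ApproxEq} follows from \eqref{AnaEq}. Also
$$|g'(x)|\ll q\sum_{m\in\bZ}|m\,\hphi(m)|\ll q.$$
As $|G|=1$ and $|G'|=2\pi|g'|$, Parseval's identity gives $\sum_j|\hG(j)|^2=1$ and $\sum_jj^2|\hG(j)|^2\ll q^2$. By the Cauchy--Schwarz inequality,
\[\Big(\sum_j|\hG(j)|\Big)^2\leq\Big(\sum_j\frac1{q^2+j^2}\Big)\Big(\sum_j(q^2+j^2)|\hG(j)|^2\Big)\ll\frac1q\cdot q^2=q.\qedhere\]
\end{proof}

\section{Linear phases in short intervals}\label{ShortSec}

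The last ingredient is the exponential sum estimate of Matom\"aki, Radziwi\l\l{} and Tao. We need it only for intervals of fixed length.

\begin{proposition}[{\cite[Theorem 1.7]{MRT15}}]\label{MRT}
For every integer $H\geq10$,
$$\limsup_{N\to\infty}\ \sup_{\theta\in\bR}\ \bE_{n\leq N}\Big|\bE_{r\leq H}\mu(n+r)e(r\theta)\Big|\ll\frac{\log\log H}{\log H},$$
with an absolute implied constant.
\end{proposition}

In \cite{MRT15} the outer average is written as an integral over the left endpoint of the interval, and the bound has two more terms, $(\log N)^{-1/700}$ and $e^{-M/20}$. Here $M$ measures the distance from $\mu$ to twisted Dirichlet characters. It depends only on values at primes, so it is the same as for the Liouville function, and it tends to infinity with $N$ by \cite[(1.12)]{MRT15}. Both terms thus vanish in the limit.

\begin{proof}[Proof of Theorem \ref{Main}]
By Lemma \ref{Reduction}, it remains to prove \eqref{GoalEq} in the setting of Section \ref{CoboundarySec}. Take $q$, $g$ and $G$ from Lemma \ref{Coboundary}, with $q$ so large that $H=\lfloor e^{\tau q/4}\rfloor$ is at least $10$. Summing \eqref{ApproxEq} along an orbit of the rotation, we get for $1\leq r\leq H$
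$$\varphi_r(x)=r\beta+g(x+r\alpha)-g(x)+O(1/H),$$
because $He^{-\tau q/2}\leq1/H$. Insert this in \eqref{ShiftEq} and expand $G(n\alpha+r\alpha)$ in its Fourier series. For all $n\geq1$ and $1\leq r\leq H$, this gives
\begin{align*}
F(n+r)&=F(n)\,\overline{G(n\alpha)}\,e(r\beta)\,G(n\alpha+r\alpha)+O(1/H)\\
&=\sum_{j\in\bZ}c_j(n)\,e\big(r(\beta+j\alpha)\big)+O(1/H),
\end{align*}
where $c_j(n)=F(n)\overline{G(n\alpha)}e(jn\alpha)\hG(j)$. The point is that $c_j(n)$ does not depend on $r$, and $|c_j(n)|=|\hG(j)|$ does not depend on $n$. Consequently
\begin{align*}
\Big|\bE_{n\leq N}\mu(n)F(n)\Big|
&\leq\bE_{n\leq N}\Big|\bE_{r\leq H}\mu(n+r)F(n+r)\Big|+O\Big(\frac HN\Big)\\
&\leq\Big(\sum_{j\in\bZ}|\hG(j)|\Big)\sup_{\theta\in\bR}\bE_{n\leq N}\Big|\bE_{r\leq H}\mu(n+r)e(r\theta)\Big|+O\Big(\frac1H+\frac HN\Big).
\end{align*}
Let $N\to\infty$ with $q$ fixed. By \eqref{WienerEq} and Proposition \ref{MRT},
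\begin{equation}\label{FinalEq}
\limsup_{N\to\infty}\Big|\bE_{n\leq N}\mu(n)F(n)\Big|\ll q^{1/2}\,\frac{\log\log H}{\log H}+\frac1H\ll\frac{\log q}{q^{1/2}}.
\end{equation}
The left hand side does not involve $q$, which can be arbitrarily large. This proves \eqref{GoalEq}, and with it the theorem.
\end{proof}

\begin{remark}
Suppose that \eqref{AnaEq} is weakened to $|\hphi(m)|\ll e^{-\tau|m|^\kappa}$ for some fixed $\kappa>\frac12$. The same proof works with $\log H\asymp q^\kappa$, and \eqref{FinalEq} becomes $O_\kappa(q^{1/2-\kappa}\log q)$. This is the range of regularity indicated in the introduction of \cite{W17}. We do not recover the $C^\infty$ and $C^{1+\epsilon}$ theorems of \cite{HWY19,dF22}.
\end{remark}

\end{document}
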